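# A short proof of the Lin–Chen bound for multicolour Ramsey numbers of odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Chen proved that $r_k(C_{2m+1})<c^k\sqrt{k!}$ for each fixed $m\ge2$ and all large $k$, where $c=c(m)$. We give a self-contained proof of under a page, with $c=4m$ and for every $k\ge 1$. Whatever the length of the cycle, the proof uses only first and second neighbourhoods. A small variation shows that, for large $k$, any $c>\sqrt2$ works.

## 1. Introduction

Let $r_k(C_{2m+1})$ be the least $n$ such that every $k$-colouring of the edges of $K_n$ contains a monochromatic cycle of length $2m+1$. We prove the following explicit form of the theorem of Lin and Chen [8].

**Theorem 1.** *For all $m\ge2$ and $k\ge1$,*
$$r_k(C_{2m+1})\le(4m-2)^k\sqrt{k!}+1<(4m)^k\sqrt{k!}.$$

### Previous results

Bondy and Erdős [2] and Erdős and Graham [4] proved $r_k(C_{2m+1})=O(m\,(k+2)!)$. Li [6] obtained $c^k\sqrt{k!}$ for $m=2$. Two approaches are known to give this bound for all $m\geq 2$.

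1. Lin and Chen [8] quote an inequality of Li and Zang [7], which bounds the independence number of a $C_{2m+1}$-free graph in terms of $\sum_v d(v)^{1/(m-1)}$. For $m\ge3$ this sum is concave in the degrees, so they split into cases according to the maximum degree. One case uses Chvátal's tree–clique theorem, and the other solves a constrained optimisation problem.

2. Axenovich, Cames van Batenburg, Janzer, Michel and Rundström [1] proved $r_k(C_{2m+1})\le(4m-2)^kk^{k/m}+1$. Theirs is the simplest previous proof that I know. They weight each vertex according to the number of colours it sees, find a monochromatic ball of slow weighted growth, and then delete vertices and reweight. They also quote a result of Erdős, Faudree, Rousseau and Schelp [3]: in a $C_{2m+1}$-free graph, each of the first $m$ distance layers around a vertex is $(2m-1)$-colourable.

Refining the second approach, Miyazaki, Mulrenin, Pohoata and Zheng [9] obtained $(4m-2)^k(k!)^{1/m}+1$. Huang, Yang and Chen [5] then obtained $(2m-1+o(1))^k(k!)^{1/m}$ for fixed $m$. For fixed $m\ge3$ and large $k$, the bounds in [1, 5, 9] are stronger than the Lin–Chen bound, and we do not recover them.

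### What is new

The contribution is a simpler proof of Theorem 1. The point is that **radius two suffices for every $m$**, which has two consequences.

- The layer theorem of [3] is replaced by an argument with two greedily chosen paths (Lemma 1). This argument gives degeneracy, which is stronger than colourability.
- Degrees enter only through their sum (Lemma 2), so irregular colour classes need no special treatment. The case split and optimisation of [8] disappear, as do the weights, ball growing and reweighting of [1].

The random ordering in Lemma 2 is due to Shearer [10], who used it to find independent sets in triangle-free graphs. The induction on the most frequent colour is the standard one, as in [6, 8]. Section 2 contains the whole proof and uses no quoted result.

Section 3 is a supplement. It uses degeneracy to replace the base $4m-2$ by $\sqrt2+o(1)$. For $C_5$ this improves the base $3+o(1)$ of [5], the best previous value that I know.

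## 2. Proof of Theorem 1

Fix $m\ge2$. The length of a path is its number of edges, and $N_i(v)$ is the set of vertices at distance exactly $i$ from $v$.

Call a vertex set $X$ of a graph $G$ **sparse** if $G[X]$ has no subgraph of minimum degree at least $2m-1$, that is, if $G[X]$ is $(2m-2)$-degenerate. Subsets of sparse sets are sparse, and $X$ is sparse if every component of $G[X]$ is. Greedy colouring splits a sparse set into $2m-1$ independent sets.

**Lemma 1.** *In a $C_{2m+1}$-free graph, $N_1(v)$ and $N_2(v)$ are sparse for every vertex $v$.*

*Proof.* Suppose one of these sets contains a subgraph $H$ of minimum degree at least $2m-1$. Greedily choose a path $x_1x_2\dots x_{2m}$ in $H$. It suffices to find a common neighbour of $x_1$ and $x_{2m}$ outside $H$, since this gives a $C_{2m+1}$. If $H$ lies in $N_1(v)$, take $v$.

If $H$ lies in $N_2(v)$, give each vertex $x$ of $H$ a *parent* $p(x)\in N_1(v)$ adjacent to $x$. The ends $a,b$ of any path of length $2m-3$ in $H$ have the same parent, as otherwise $a\,p(a)\,v\,p(b)\,b$ closes the path into a $C_{2m+1}$.

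Greedily choose a path $Q$ of length $2m-4$ in $H-\{x_1,x_3\}$, from $x_2$ to some vertex $y$. (If $m=2$, then $y=x_2$.) The three paths $x_1Q$, $\;x_3Q$ and $x_3x_4\dots x_{2m}$ each have length $2m-3$, so
$$p(x_1)=p(y)=p(x_3)=p(x_{2m}).$$
This is the required common neighbour. ∎

**Lemma 2.** *A $C_{2m+1}$-free graph $G$ with $e$ edges has a sparse set of size at least $\sqrt e$.*

*Proof.* Let $s$ be the largest size of a sparse set, and let $B(x)$ be the set of vertices within distance two of $x$. By Lemma 1, both $N_1(x)$ and $\{x\}\cup N_2(x)$ are sparse, since $x$ is isolated in the latter. Hence $|B(x)|\le2s$.

Order the vertices uniformly at random. Let $f(x)$ be the first vertex of $B(x)$, and put
$$S=\{x: f(x)\text{ is adjacent to }x\}.$$
If $x,y\in S$ are adjacent, then $f(x)\in B(y)$ and $f(y)\in B(x)$, so $f(x)=f(y)$. Thus every component of $G[S]$ lies in the neighbourhood of a single vertex, and $S$ is sparse by Lemma 1. Therefore
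$$s\ \ge\ \mathbb E|S|\ =\ \sum_x\frac{d(x)}{|B(x)|}\ \ge\ \frac{2e}{2s},$$
which gives $s\ge\sqrt e$. ∎

*Proof of Theorem 1.* We show by induction on $k$ that if $K_n$ has a $k$-colouring with no monochromatic $C_{2m+1}$, then $n\le(4m-2)^k\sqrt{k!}$. This is trivial if $n\le1$, which covers $k=0$.

If $n\ge2$, some colour has at least $\binom n2/k\ge n^2/(4k)$ edges. By Lemma 2, the graph of this colour has a sparse set of size at least $n/(2\sqrt k)$. It therefore has an independent set of size at least $n/((4m-2)\sqrt k)$. Only the other $k-1$ colours appear inside that set, so by induction
$$\frac{n}{(4m-2)\sqrt k}\le(4m-2)^{k-1}\sqrt{(k-1)!}.\qquad ∎$$

## 3. Supplement: a base independent of $m$

Passing from a sparse set to an independent set costs a factor $2m-1$ for each colour. We can avoid this by keeping the few remaining edges of that colour, in the spirit of the classical factorial bounds [2, 4].

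**Theorem 2.** *For all $m\ge2$ and $k\ge1$,*
$$r_k(C_{2m+1})\le 10mk\sqrt{2^k\,k!}+1.$$
*In particular, for fixed $m\ge 2$ and any $c>\sqrt2$, we have $r_k(C_{2m+1})<c^k\sqrt{k!}$ for all large $k$.*

*Proof.* Take a $k$-colouring of $K_n$ with no monochromatic $C_{2m+1}$. We construct sets $V(K_n)=V_k\supseteq V_{k-1}\supseteq\dots\supseteq V_0$, treating one colour at each step. Given $V_j$, choose among the $j$ untreated colours one with the most edges in $V_j$. Let $V_{j-1}$ be a largest subset of $V_j$ that is sparse in this colour.

Write $n_j=|V_j|$ and $D=4mk$. By Lemma 2, each untreated colour has at most $n_{j-1}^2$ edges in $V_j$. Each treated colour has at most $(2m-2)n_j$ edges in $V_j$, because $V_j$ is sparse in that colour. Hence, for $j\ge1$,
$$n_j^2=2\binom{n_j}{2}+n_j\le 2j\,n_{j-1}^2+Dn_j,\qquad\text{so}\qquad n_j\le\sqrt{2j}\;n_{j-1}+D.$$
In $V_0$ all colours have been treated, and the same count gives $n_0\le D$. Divide the recurrence by $\sqrt{2^jj!}$ and sum over $j$. Since $j!\ge2^{j-1}$, we obtain
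$$\frac{n}{\sqrt{2^kk!}}\le D\sum_{j=0}^k\frac1{\sqrt{2^jj!}}\le(1+\sqrt2)D<10mk.\qquad ∎$$
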